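# On Irreducibility of Wakimoto Modules at the Critical Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Wakimoto modules $W_\chi$ at the critical level are irreducible, for every semisimple Lie algebra $\mathfrak g$ and every $\chi\in\mathfrak h^*((z))$. We prove that $W_\chi$ is irreducible exactly when the horizontal sections of the adjoint connection of its Miura oper form a space of dimension $\operatorname{rank}\mathfrak g$. The same condition decides the irreducibility of Verma modules reduced by an arbitrary central character. Finally, we remove poles of higher order by passing to a Levi subalgebra, without changing the lattice of submodules.

## 1 Introduction

Free field realizations of affine Lie algebras were constructed by M. Wakimoto [W] for $\mathfrak{sl}_2$, and by B. Feigin and E. Frenkel [FF1] in general. At the critical level, each Laurent series
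$$\chi(z)=\sum_n\chi_nz^{-n-1}\in\mathfrak h^*((z))$$
turns the Fock space of a $\beta\gamma$-system into a $\widehat{\mathfrak g}$-module $W_\chi$. These modules underlie the description of the center [FF2], the Bethe ansatz for Gaudin models [FFT], and much of the local geometric Langlands program [FG1]. They are irreducible over the free fields. The problem is to decide when they stay irreducible over $\widehat{\mathfrak g}$.

For $\mathfrak{sl}_2$ this was solved by D. Adamović [A1, A2], whose answer involves Schur polynomials in the $\chi_n$. In higher rank, the graded modules $W_{\lambda/z}$ are covered by the work on the Kac–Kazhdan conjecture and on restricted Verma modules (see [FF1, F, AF]). To our knowledge, no criterion for arbitrary $\chi$ was known for a simple Lie algebra of rank greater than one. In this paper we give one in all types.

Let $\ell=\dim\mathfrak h$. Let $\check{\mathfrak g}$ be the Langlands dual Lie algebra, with Cartan subalgebra $\mathfrak h^*$, and let $\check f$ be the sum of its negative simple root vectors. Define
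$$\nabla_\chi=\partial_z+\check f-\chi(z),\qquad d(\chi)=\dim\{y\in\check{\mathfrak g}((z))\mid[\nabla_\chi,y]=0\}.$$
We shall see that $d(\chi)\ge\ell$. We say that $\chi$ is *typical* if $d(\chi)=\ell$, and *atypical* otherwise. Let $\mathfrak l_\chi\supset\mathfrak h$ be the Levi subalgebra whose roots are those $\alpha$ for which $\langle\chi(z),\check\alpha\rangle$ has at most a simple pole.

Our main result is the following.

**Theorem 1.1.** *Let $\mathfrak g$ be semisimple and $\chi\in\mathfrak h^*((z))$.*

1. *$W_\chi$ is an irreducible $\widehat{\mathfrak g}$-module if and only if $\chi$ is typical.*
2. *There is $\xi\in\mathfrak h^*((z))$, with $\xi_n=\chi_n$ for $n\geq1$, such that $W_\chi$ and the Wakimoto module $W^{\mathfrak l_\chi}_\xi$ over $\widehat{\mathfrak l}_\chi$ have isomorphic lattices of submodules.*

If $\chi$ has a simple pole, typicality means that at most $\ell$ explicitly computable numbers are nonzero (Lemma 2.5). The series $\xi$ is obtained by solving finitely many Riccati equations. We do not determine the composition factors of atypical modules.

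Section 2 collects the facts on free fields and opers that we need. Simple poles are treated in Section 3, where we also obtain the criterion for Verma modules (Corollary 3.6). Poles of higher order are treated in Section 4.

Our model is the work of Adamović and Radobolja [AR] on the restriction of Heisenberg–Virasoro modules to $W(2,2)$, along an embedding which is also given by the Miura transformation. They map a Verma module over the subalgebra to a free field module with the same character, follow singular and cosingular vectors under this map, and pass to contragredients. We follow this scheme in Section 3. The new difficulty is that weights alone no longer detect reducibility. We also draw on the following ideas.

- The weight argument comparing Verma and Wakimoto modules goes back to Feigin and Frenkel (see [F]).
- Frenkel and Gaitsgory [FG1] conjecturally describe Iwahori-integrable modules with a given central character by sheaves on a Springer fiber. This suggests our criterion for simple poles. For integral weights they also relate partial integrability to degeneracy of the monodromy, as in Proposition 3.3.
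- The reduction to a Levi subalgebra is analogous to the use of parabolic induction and twisting functors for truncated current algebras [CT] (see also [CHZ]).

## 2 Affine Lie algebras at the critical level and Miura opers

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$ be semisimple and $\mathfrak b=\mathfrak h\oplus\mathfrak n$. We write $\Delta=\Delta_+\cup\Delta_-$ for the roots, $Q$ for the root lattice, and $\mathcal W$ for the Weyl group, with $w\cdot\lambda=w(\lambda+\rho)-\rho$. We put $x(n)=x\otimes t^n$ and $\widehat{\mathfrak n}_-=\mathfrak n_-\oplus t^{-1}\mathfrak g[t^{-1}]$.

For reductive $\mathfrak l$, let $V(\mathfrak l)$ be the universal affine vertex algebra attached to $-\frac12$ times the Killing form of $\mathfrak l$. All $\widehat{\mathfrak l}$-modules are smooth and of this level. Results quoted for simple algebras extend to semisimple ones by taking tensor products.

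Let $\mathfrak p=\mathfrak l\oplus\mathfrak u$ be any parabolic subalgebra with $\mathfrak h\subset\mathfrak l$. The $\beta\gamma$ vertex algebra $M_{\mathfrak u}$ is generated by the fields
$$a_\alpha(z)=\sum a_\alpha(n)z^{-n-1},\qquad a^*_\alpha(z)=\sum a^*_\alpha(n)z^{-n},\qquad\alpha\in\Delta(\mathfrak u),$$
with $[a_\alpha(n),a^*_\beta(m)]=\delta_{\alpha,\beta}\delta_{n+m,0}$. The fields $a_\alpha$ and $a_\alpha^*$ have weights $\alpha$ and $-\alpha$, and a mode with index $n$ has *energy* $-n$. Subspaces of fixed weight and energy are finite-dimensional.

Identify $U=\exp\mathfrak u$ with the open cell of $G/P^-$, with exponential coordinates $y_\beta$. An element $x\in\mathfrak g$ acts there by a vector field $\sum P^x_\beta\,\partial/\partial y_\beta$. Write the $\mathfrak l$-component of $\operatorname{Ad}(g^{-1})x$, $g\in U$, as $\sum S^x_k(g)J_k$, where $\{J_k\}$ is a weight basis of $\mathfrak l$.

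**Theorem 2.1** ([FF1], [F, Sections 6.1 and 6.3]). *There is a weight-preserving homomorphism $\Psi_{\mathfrak p}\colon V(\mathfrak g)\to M_{\mathfrak u}\otimes V(\mathfrak l)$ such that*
$$x(z)\mapsto\sum_\beta{:}P^x_\beta(a^*)a_\beta{:}+\sum_kS^x_k(a^*)J_k(z)+\sum_\beta R^x_\beta(a^*)\partial a^*_\beta\tag{2.1}$$
*for certain polynomials $R^x_\beta$.*

We normalize the coordinates so that $P^{e_\alpha}_\alpha=1$. Comparison of weights gives
$$\begin{aligned}\Psi_{\mathfrak p}(e_\alpha)&=a_\alpha+\sum_{\beta\neq\alpha}P_\beta^{e_\alpha}(a^*)a_\beta,&&\alpha\in\Delta(\mathfrak u),\\ \Psi_{\mathfrak p}(x)&=x+\sum_\beta{:}P^x_\beta(a^*)a_\beta{:},&&x\in\mathfrak l,\end{aligned}\tag{2.2}$$
where the displayed polynomials have no constant term.

The module $W_\chi$ is $M_{\mathfrak n}\otimes\mathbb C_\chi$ with the action given by $\Psi_{\mathfrak b}$, where $h(z)\in V(\mathfrak h)$ acts on $\mathbb C_\chi$ as $\langle\chi(z),h\rangle$. The same definition applies to Levi subalgebras, whose centers then act by scalars.

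**Lemma 2.2.**

(i) *The weight of a nonzero weight vector in $M_{\mathfrak u}$ killed by $\mathfrak u[t]$ is a sum of roots of $\mathfrak u$. If this weight is zero, the vector lies in $\mathbb C\mathbf 1$.*

(ii) *$M_{\mathfrak u}=t^{-1}\mathfrak u[t^{-1}]M_{\mathfrak u}+\mathbb C[a^*_\alpha(-n)]\mathbf 1$.*

*Proof.* Give $a^*$ charge $1$ and $a$ charge $-1$. By (2.2), $e_\alpha(n)$ equals $a_\alpha(n)$ plus terms of higher charge. The component of lowest charge of an invariant vector is therefore killed by all $a_\alpha(n)$, $n\ge0$, so it is a polynomial in the $a_\alpha(-n)$. In weight zero it is a multiple of $\mathbf 1$. Subtracting this multiple and repeating the argument proves (i).

For (ii), replace $a_\alpha(-n)m$ by $e_\alpha(-n)m$ and use descending induction on the charge, for fixed weight and energy. ∎

We shall need the realization in stages. In the next lemma $\mathfrak b=\mathfrak h\oplus\mathfrak n$ may be any Borel subalgebra of $\mathfrak p$ containing $\mathfrak h$.

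**Lemma 2.3.** *There is an isomorphism $M_{\mathfrak n}\cong M_{\mathfrak u}\otimes M_{\mathfrak n\cap\mathfrak l}$, preserving weight and energy, which identifies $\Psi_{\mathfrak b}$ with $\Psi'=(1\otimes\Psi^{\mathfrak l}_{\mathfrak b\cap\mathfrak l})\Psi_{\mathfrak p}$.*

*Proof.* Let $N=\exp\mathfrak n=U\cdot\exp(\mathfrak n\cap\mathfrak l)$. In both vertex algebras the subspace of energy zero is $\mathbb C[N]$, on which $\mathfrak n$ acts by left translations. By the proof of Lemma 2.2(ii) and a comparison of characters, both are freely generated by coordinates on $N$ and the currents of $\mathfrak n$. These generators have the same commutators on both sides. This gives an isomorphism under which $\Psi_{\mathfrak b}=\Psi'$ on $\mathfrak n$.

For $h\in\mathfrak h$, the difference $\Psi_{\mathfrak b}(h)-\Psi'(h)$ lies in $M_{\mathfrak n}$, has energy one, and commutes with all generators. Hence it is zero. For a simple root $\alpha$, the difference $\Psi_{\mathfrak b}(e_{-\alpha})-\Psi'(e_{-\alpha})$ is then killed by $\mathfrak n[t]$. It vanishes by Lemma 2.2(i). ∎

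A *singular vector* is a nonzero weight vector killed by $\mathfrak n\oplus t\mathfrak g[t]$. Let $M(\lambda)$ and $L(\lambda)$ be the Verma and irreducible $\mathfrak g$-modules. For a $\mathfrak g$-module $E$, let $\operatorname{Ind}E$ be the $\widehat{\mathfrak g}$-module induced from $\mathfrak g[t]$, and put $\mathbb M_\lambda=\operatorname{Ind}M(\lambda)$.

Let $\pi_\lambda=\mathbb C[h_i(-n)]_{n>0}$ be the Verma module over $\widehat{\mathfrak h}$, and put $\mathbb W_\lambda=M_{\mathfrak n}\otimes\pi_\lambda$. Its vacuum vector $v$ is singular of weight $\lambda$, and
$$\operatorname{char}\mathbb W_\lambda=\operatorname{char}\mathbb M_\lambda.$$
The modules $W_\chi$ with $\chi\in\lambda/z+\mathfrak h^*[[z]]$ are quotients of $\mathbb W_\lambda$, and these quotients separate its vectors.

An *oper* is a gauge class of connections in $\partial_z+\check f+\check{\mathfrak b}((z))$ under $\check N((z))$. This action is free. Each class has a unique representative
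$$\partial_z+\check f+\sum_jz^{-d_j-1}u_j(z)p_j,$$
where the $p_j$ span the Kostant slice and have principal degrees $d_j$. The oper has a *regular singularity* if all $u_j\in\mathbb C[[z]]$. It is then gauge equivalent to
$$\partial_z+z^{-1}A(z),\qquad A(z)=\check f-\rho+\sum_ju_j(z)p_j.\tag{2.3}$$
Let $\operatorname{Op}_\lambda$ be the affine space of such opers for which $A(0)$ and $-\lambda-\rho$ have the same invariants. It depends only on $\mathcal W\cdot\lambda$, and distinct orbits give distinct values of $(u_j(0))_j$. See [F, Chapters 4 and 9]. We denote the class of $\nabla_\chi$ by $\sigma(\chi)$.

**Theorem 2.4.**

(i) ([FF2], [F, Section 8.3]) *The center $Z$ of the completed enveloping algebra is the algebra of functions on opers. For every $M_{\mathfrak n}$-module $F$, it acts on $F\otimes\mathbb C_\chi$ by evaluation at $\sigma(\chi)$.*

(ii) ([FG1], [F, Theorem 9.5.3]) *$Z$ acts on $\mathbb M_\lambda$ through $Z_\lambda=\mathbb C[\operatorname{Op}_\lambda]$. Moreover, $\operatorname{End}\mathbb M_\lambda=Z_\lambda$, and $\mathbb M_\lambda$ is free over $Z_\lambda$.*

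(iii) ([FG2]) *For dominant integral $\lambda$, the map $Z\to\operatorname{End}\operatorname{Ind}L(\lambda)$ is onto. Its kernel is the ideal of the monodromy-free opers in $\operatorname{Op}_\lambda$, and these opers are the $\sigma(\chi)$ with $\chi\in\lambda/z+\mathfrak h^*[[z]]$.*

We use (iii) only for $\mathfrak{sl}_2$. For $\sigma\in\operatorname{Op}_\lambda$, put $\mathbb M_\lambda(\sigma)=\mathbb M_\lambda\otimes_{Z_\lambda}\mathbb C_\sigma$.

Let $\Delta_\lambda=\{\alpha\mid\langle\lambda,\check\alpha\rangle\in\mathbb Z\}$, with base $\Pi_\lambda\subset\Delta_+$ and Weyl group $\mathcal W_\lambda$. A weight $\lambda$ is *antidominant* if $\langle\lambda+\rho,\check\alpha\rangle\notin\mathbb Z_{>0}$ for all $\alpha\in\Delta_+$, or equivalently if $M(\lambda)$ is irreducible.

Recall from [H] that $\mathcal W\cdot\lambda\cap(\lambda+Q)=\mathcal W_\lambda\cdot\lambda$. This orbit contains exactly one antidominant weight, whose Verma module embeds in all the others. By Theorem 2.4,
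$$\text{singular vectors in subquotients of }\mathbb M_\lambda\text{ or }\mathbb W_\lambda\text{ have weights in }\mathcal W_\lambda\cdot\lambda.\tag{2.4}$$

The number $d$ is gauge invariant, so we also write $d(\sigma)$. Let $\check e_\alpha\in\check{\mathfrak g}$ be a root vector for $\check\alpha$, and let $\check{\mathfrak g}_\lambda$ be the reductive subalgebra spanned by $\mathfrak h^*$ and the $\check e_\alpha$, $\alpha\in\Delta_\lambda$. Define a Lie algebra homomorphism $\tau\colon\check{\mathfrak g}_\lambda\to\check{\mathfrak g}((z))$ by
$$\tau|_{\mathfrak h^*}=\mathrm{id},\qquad\tau(\check e_\alpha)=z^{\langle\lambda,\check\alpha\rangle}\check e_\alpha.$$
We take $\check G$ simply connected. The Schur polynomials are defined by $\exp\big(\sum_{k>0}x_kz^k/k\big)=\sum_rS_r(x)z^r$, with $S_r=0$ for $r<0$.

**Lemma 2.5.** *Let $\chi\in\lambda/z+\mathfrak h^*[[z]]$. Then $\nabla_\chi$ is gauge equivalent under $\check B_-((z))$ to*
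$$\nabla^0=\partial_z-\lambda/z+\tau(x)/z,\qquad x=\sum_{\alpha\in\Delta_\lambda\cap\Delta_+}c_\alpha\check e_{-\alpha},\quad c_\alpha\in\mathbb C.$$
*We have $d(\chi)\ge\ell$, with equality if and only if $c_\alpha\ne0$ for all $\alpha\in\Pi_\lambda$. If $\alpha\in\Delta_\lambda$ is simple in $\Delta$, one may take*
$$c_\alpha=S_{-1-\langle\lambda,\check\alpha\rangle}\big(\langle\chi_{-1},\check\alpha\rangle,\langle\chi_{-2},\check\alpha\rangle,\dots\big).\tag{2.5}$$

*Proof.* The gauge transformation $\exp\big(-\sum_{k>0}\chi_{-k}z^k/k\big)$ makes the Cartan part equal to $-\lambda/z$. It multiplies $\check e_{-\alpha}$ by $\exp\big(\sum_{k>0}\langle\chi_{-k},\check\alpha\rangle z^k/k\big)$.

Next, $\exp(\phi(z)\check e_{-\alpha})$ subtracts $\partial\phi+\langle\lambda,\check\alpha\rangle\phi/z$ from the coefficient of $\check e_{-\alpha}$, and otherwise changes only coefficients of greater height. This removes every power of $z$ except $z^{-1-\langle\lambda,\check\alpha\rangle}$. Induction on the height gives $\nabla^0$ and (2.5).

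The operator $z\operatorname{ad}\nabla^0$ is the sum of $z\partial_z-\operatorname{ad}\lambda$ and the commuting nilpotent operator $\operatorname{ad}\tau(x)$. The generalized kernel of the first summand is its kernel $\tau(\check{\mathfrak g}_\lambda)$. So $d(\chi)$ is the dimension of the centralizer of $x$ in $\check{\mathfrak g}_\lambda$. Kostant's description of regular nilpotent elements [Ko] finishes the proof. ∎

**Lemma 2.6.** *If $\chi\in\lambda/z+\mathfrak h^*[[z]]$ is atypical, there is $\tilde\chi\ne\chi$ with $\sigma(\tilde\chi)=\sigma(\chi)$ and $\tilde\chi\in\mu/z+\mathfrak h^*[[z]]$ for some $\mu\in\lambda+Q$.*

*Proof.* Write $\nabla^0=b\nabla_\chi$, and choose $\alpha\in\Pi_\lambda$ with $c_\alpha=0$. Then $x$ lies in the nilradical of the negative minimal parabolic subalgebra of $\check{\mathfrak g}_\lambda$ attached to $\alpha$. This nilradical is stable under $\operatorname{ad}\check e_\alpha$. Hence, for $s\in\mathbb C$ and
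$$k_s=b^{-1}\exp(s\tau(\check e_\alpha))\,b,$$
the connection $k_s\nabla_\chi$ lies in $\partial_z+\check{\mathfrak b}_-((z))$ and has Cartan part $-\chi$.

Since $k_0=1$, there is $s\neq0$ for which $k_s$ lies in the open Bruhat cell. Write $k_s=b_1^{-1}n$ with $b_1\in\check B_-((z))$ and $n\in\check N((z))$. Here $n\ne1$, because $k_s\notin\check B_-((z))$.

The connection $n\nabla_\chi=b_1k_s\nabla_\chi$ lies both in $\partial_z+\check f+\check{\mathfrak b}((z))$ and in $\partial_z+\check{\mathfrak b}_-((z))$. It therefore equals some $\nabla_{\tilde\chi}$, and $\tilde\chi\neq\chi$ since $\check N((z))$ acts freely. Finally, $\tilde\chi-\chi$ is the logarithmic derivative of the torus component of $b_1$. It has at most a simple pole, with residue in the cocharacter lattice $Q$. ∎

**Lemma 2.7.** *Let $\sigma$ have a regular singularity. There is $K$ such that $d(\sigma')\le d(\sigma)$ for every $\sigma'$ of the form (2.3) whose coefficients modulo $z^{2K}$ are sufficiently close to those of $\sigma$.*

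*Proof.* Choose an integer $K$ larger than the absolute values of all eigenvalues of $\operatorname{ad}A(0)$. This bound persists nearby. The operator $z\partial_z+\operatorname{ad}A(z)$ is then bijective on $z^K\check{\mathfrak g}[[z]]$, and its kernel lies in $z^{-K}\check{\mathfrak g}[[z]]$. So $d$ is the dimension of its kernel on the finite-dimensional space $z^{-K}\check{\mathfrak g}[[z]]/z^K\check{\mathfrak g}[[z]]$. This dimension is upper semicontinuous. ∎

## 3 Wakimoto modules with a simple pole

In this section we prove the criterion for $\chi\in\lambda/z+\mathfrak h^*[[z]]$. We begin by excluding unwanted singular vectors from certain contragredient modules.

**Lemma 3.1.** *Let $\mathfrak p\supset\mathfrak b$, and let $Y\subset\mathbb W^{\mathfrak l}_\nu$ be the $\widehat{\mathfrak l}$-submodule generated by the vacuum. Assume that either $\mathfrak p=\mathfrak b$ and $\nu$ is antidominant, or $\Delta_\nu\subset\Delta(\mathfrak l)$. Then the submodule $X=M_{\mathfrak u}\otimes Y\subset\mathbb W_\nu$ is generated by $v$.*

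*Proof.* Suppose that $C=X/U(\widehat{\mathfrak g})v\neq0$. Take a maximal weight $\mu$ in its subspace of lowest energy. Vectors of this weight and energy are singular, so $\mu\in\mathcal W_\nu\cdot\nu$ by (2.4). There is also a singular vector of weight $\mu$ in the contragredient of $C$. It is a nonzero functional on the weight space $X_\mu$ which vanishes on its intersection with $\widehat{\mathfrak n}_-X+\mathbb Cv$. It thus suffices to prove that $X_\mu\subset\widehat{\mathfrak n}_-X+\mathbb Cv$.

We work modulo $t^{-1}\mathfrak u[t^{-1}]X$. By Lemma 2.2(ii), $X_\mu$ is spanned by vectors $m\otimes y$ with $m$ a monomial in the $a^*$. In the first case $\mu\ge\nu$, and in the second $\mu-\nu$ lies in the root lattice of $\mathfrak l$. Both force $m=\mathbf 1$.

Let $x(-k)\in\widehat{\mathfrak n}_-\cap\widehat{\mathfrak l}$ be a weight vector. By (2.2),
$$x(-k)(\mathbf 1\otimes y)=\mathbf 1\otimes x(-k)y+m'\otimes y,$$
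where $m'$ has the weight and energy of $x(-k)$. No monomial in the $a^*$ has this weight and energy, so $m'\in t^{-1}\mathfrak u[t^{-1}]M_{\mathfrak u}$. Since $Y$ is a highest weight module, $\mathbf 1\otimes Y\subset\widehat{\mathfrak n}_-X+\mathbb Cv$. ∎

**Corollary 3.2.** *Let $\lambda$ be antidominant. Then $\chi\mapsto\sigma(\chi)$ is a bijection from $\lambda/z+\mathfrak h^*[[z]]$ onto $\operatorname{Op}_\lambda$, and $W_\chi\cong\mathbb M_\lambda(\sigma(\chi))$.*

*Proof.* The map $\mathbb M_\lambda\to\mathbb W_\lambda$ is onto by Lemma 3.1, and hence bijective by equality of characters. By Lemma 2.2(i), the singular vectors of weight $\lambda$ in $\mathbb W_\lambda$ span $\pi_\lambda$. Theorem 2.4(ii) now shows that the Miura map induces an isomorphism $Z_\lambda\cong\mathbb C[h_i(-n)]_{n>0}$. ∎

Call a vector $u$ of a $\widehat{\mathfrak g}$-module *small* if $U(\mathfrak g)u$ has Gelfand–Kirillov dimension less than $|\Delta_+|$. Tensoring with the adjoint module does not raise this dimension, so the small vectors form a $\widehat{\mathfrak g}$-submodule. A singular vector $u$ is small exactly when $U(\mathfrak g)u$ is not a Verma module.

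The subspace of energy zero in $W_\chi$ is a $\mathfrak g$-module with the character of $M(\lambda)$. By Lemma 2.2(i), it has only one line of highest weight vectors. Therefore
$$U(\mathfrak g)v\cong L(\lambda),\quad\text{and the small vectors form a proper submodule of }W_\chi.\tag{3.1}$$

**Proposition 3.3.** *If a $\widehat{\mathfrak g}$-module with central character $\sigma$ contains a small singular vector, then $d(\sigma)>\ell$.*

*Proof.* The module contains a $\mathfrak g$-submodule $L(\mu)$ killed by $t\mathfrak g[t]$, with $\mu$ not antidominant. So $\sigma\in\operatorname{Op}_\mu$, and every $\phi\in Z$ which kills $\operatorname{Ind}L(\mu)$ vanishes at $\sigma$.

*Step 1: reduction to a simple root.* Write the image of $\phi\in Z$ in $U(t^{-1}\mathfrak g[t^{-1}])\otimes U(\mathfrak g)$ as $\sum\phi'_k\otimes\phi''_k$, with the $\phi'_k$ linearly independent. Then $\phi$ kills $\operatorname{Ind}L(\mu)$ if and only if all $\phi''_k$ kill $L(\mu)$. We may thus replace $L(\mu)$ by any $L(\mu')$ with the same annihilator in $U(\mathfrak g)$. In particular, by [J, Chapter 5], we may replace $\mu$ by $s_\beta\cdot\mu$ when $\beta$ is simple and $\langle\mu,\check\beta\rangle\notin\mathbb Z$.

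Among all these weights $\mu$ and all $\alpha\in\Delta_+$ with $\langle\mu+\rho,\check\alpha\rangle\in\mathbb Z_{>0}$, choose a pair with $\alpha$ of least height. Suppose that $\alpha$ is not simple. Take a simple $\beta$ such that $s_\beta\alpha$ has smaller height, and put $k=\langle\mu+\rho,\check\beta\rangle$. We obtain a pair of smaller height by taking

- $(s_\beta\cdot\mu,s_\beta\alpha)$ if $k\notin\mathbb Z$;
- $(\mu,\beta)$ if $k\in\mathbb Z_{>0}$;
- $(\mu,s_\beta\alpha)$ if $k\in\mathbb Z_{\le0}$.

Hence $\alpha$ is simple and $n=\langle\mu,\check\alpha\rangle\in\mathbb Z_{\ge0}$.

*Step 2: a free field realization at generic weights.* Let $H=\{\nu\mid\langle\nu,\check\alpha\rangle=n\}$, and let $H^\circ\subset H$ be the dense subset on which $\Delta_\nu=\{\pm\alpha\}$. For $\nu\in H$ put
$$\mathbb N_\nu=\mathbb M_\nu/U(\widehat{\mathfrak g})e_{-\alpha}^{n+1}v_\nu.$$
We claim that $\mathbb N_\nu$ embeds in $\mathbb W_\nu$ for $\nu\in H^\circ$.

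First let $\mathfrak g=\mathfrak{sl}_2$, so that $\mathbb N_\nu=\operatorname{Ind}L(\nu)$. If the kernel of $\mathbb N_\nu\to\mathbb W_\nu$ were nonzero, it would contain a singular vector. Its weight is dominant, and so equals $\nu$ by (2.4). By Theorem 2.4(iii) this vector is $\phi v_\nu$ for some $\phi\in Z$. Since it maps to zero, $\phi$ vanishes at all $\sigma(\chi)$ with $\chi\in\nu/z+\mathfrak h^*[[z]]$. The same theorem then gives $\phi v_\nu=0$, a contradiction.

In general, let $\mathfrak p\supset\mathfrak b$ be the minimal parabolic subalgebra attached to $\alpha$. By the rank one case, the module $Y$ of Lemma 3.1 is $\mathbb N^{\mathfrak l}_\nu$. That lemma gives a surjection $\mathbb N_\nu\to M_{\mathfrak u}\otimes Y$. Both modules have character $(1-e^{-(n+1)\alpha})\operatorname{char}\mathbb M_\nu$, which proves the claim.

*Step 3: specialization.* Let $\Sigma$ be the set of all $\sigma(\chi)$ with $\chi\in\nu/z+\mathfrak h^*[[z]]$ and $\nu\in H$. Suppose that $\phi\in Z$ vanishes on $\Sigma$. Then it kills $\mathbb W_\nu$ for $\nu\in H$, and hence kills $\mathbb N_\nu$ for $\nu\in H^\circ$. The vector
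$$\phi v_\nu\in\mathbb N_\nu\cong U(\widehat{\mathfrak n}_-)/U(\widehat{\mathfrak n}_-)e_{-\alpha}^{n+1}$$
depends polynomially on $\nu$, so it vanishes on all of $H$. Since $\operatorname{Ind}L(\mu)$ is a quotient of $\mathbb N_\mu$, we get $\phi(\sigma)=0$.

Thus every finite jet of $\sigma$ lies in the Zariski closure of the corresponding jets of $\Sigma$. These jets form the image of a polynomial map, so their Zariski and Euclidean closures agree. Consequently each finite jet of $\sigma$ is a limit of jets of opers $\sigma(\chi)$ with $\chi_0\in H^\circ$. For these opers $c_\alpha=0$ by (2.5), so $d>\ell$. Lemma 2.7 gives $d(\sigma)>\ell$. ∎

For the converse we need a way to produce small vectors.

**Lemma 3.4.** *Let $\lambda$ be antidominant, $\mu\in\mathcal W_\lambda\cdot\lambda$ and $\sigma\in\operatorname{Op}_\lambda$. Let $i_\sigma\colon\mathbb M_\lambda(\sigma)\to\mathbb M_\mu(\sigma)$ be induced by $M(\lambda)\subset M(\mu)$. Then either $i_\sigma$ is an isomorphism, or there is a nonzero homomorphism $j_\sigma\colon\mathbb M_\mu(\sigma)\to\mathbb M_\lambda(\sigma)$ with $j_\sigma i_\sigma=0$.*

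*Proof.* By [KK], if $\beta$ is a positive real affine root and $\langle\hat\nu+\hat\rho,\check\beta\rangle=k\in\mathbb Z_{>0}$, then the Verma module of highest weight $\hat\nu-k\beta$ embeds in that of highest weight $\hat\nu$. At the critical level, take $\beta=\alpha$ or $\beta=\delta-\alpha$, according to the sign of $\langle\nu+\rho,\check\alpha\rangle$. This gives $\mathbb M_{s_\alpha\cdot\nu}\hookrightarrow\mathbb M_\nu$ for every positive $\alpha\in\Delta_\nu$.

So besides $i\colon\mathbb M_\lambda\hookrightarrow\mathbb M_\mu$ there is an embedding $j\colon\mathbb M_\mu\hookrightarrow\mathbb M_\lambda$. By Theorem 2.4(ii), $ji=P$ for some nonzero $P\in Z_\lambda$. Since $j(ij-P)=0$, also $ij=P$.

Restrict both modules to a line in $\operatorname{Op}_\lambda$ on which $P\not\equiv0$, with a coordinate $s$ vanishing at $\sigma$. They become free $\mathbb C[s]$-modules. Write $j=s^kj_1$ with $j_1\not\equiv0\pmod s$. Then $P_1=s^{-k}P$ is a polynomial, and $j_1i=P_1$, $ij_1=P_1$. Setting $s=0$ gives the two alternatives, according to whether $P_1(0)$ is nonzero or zero. ∎

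**Theorem 3.5.** *Let $\chi\in\lambda/z+\mathfrak h^*[[z]]$. Then $W_\chi$ is irreducible if and only if $\chi$ is typical.*

*Proof.* Let $\chi$ be typical. By Proposition 3.3, no singular vector of $W_\chi$ is small. So $\lambda$ is antidominant by (3.1), and $v$ generates $W_\chi$ by Corollary 3.2.

Any nonzero submodule contains a singular vector $u$, since $\mathfrak n\oplus t\mathfrak g[t]$ acts locally nilpotently. Its weight $\mu$ lies in $\mathcal W_\lambda\cdot\lambda$, and $U(\mathfrak g)u\cong M(\mu)$ contains $M(\lambda)$. The submodule therefore contains a singular vector of weight $\lambda$. By Lemma 2.2(i) this vector is a multiple of $v$, so $W_\chi$ is irreducible.

Now let $\chi$ be atypical. By (3.1) it suffices to find a nonzero small vector. If $\lambda$ is not antidominant, $v$ is one. Otherwise put $\sigma=\sigma(\chi)$, and take $\tilde\chi$ and $\mu$ from Lemma 2.6. Then $\mu\in\mathcal W_\lambda\cdot\lambda$, and $\mu\ne\lambda$ by the injectivity in Corollary 3.2.

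By (3.1), the nonzero map $\mathbb M_\mu(\sigma)\to W_{\tilde\chi}$ kills the image of $i_\sigma$. So $i_\sigma$ is not onto, and Lemma 3.4 provides $j_\sigma$. The nonzero vector $j_\sigma(v_\mu)\in\mathbb M_\lambda(\sigma)\cong W_\chi$ generates a quotient of $M(\mu)/M(\lambda)$ over $\mathfrak g$. Hence it is small. ∎

**Corollary 3.6.** *For all $\mu\in\mathfrak h^*$ and $\sigma\in\operatorname{Op}_\mu$, the module $\mathbb M_\mu(\sigma)$ is irreducible if and only if $d(\sigma)=\ell$. In that case it is a Wakimoto module.*

*Proof.* Let $\lambda\in\mathcal W_\mu\cdot\mu$ be antidominant. If $i_\sigma$ is an isomorphism, apply Corollary 3.2 and Theorem 3.5.

Otherwise $j_\sigma(v_\mu)$ is a small singular vector, so $d(\sigma)>\ell$. Moreover $i_\sigma\neq0$, because a basis of the energy zero subspace $M(\mu)$ extends to a basis of the graded free $Z_\mu$-module $\mathbb M_\mu$. Thus $\operatorname{Ker}j_\sigma$ is a nonzero proper submodule. ∎

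**Example 3.7.** For $\mathfrak{sl}_2$, identify weights with numbers. By (2.5), $W_\chi$ is irreducible if $\lambda\notin\mathbb Z$ and reducible if $\lambda\in\mathbb Z_{\geq0}$. For $\lambda=-1-r$, $r\in\mathbb Z_{\ge0}$, it is irreducible if and only if $S_r(\chi_{-1},\chi_{-2},\dots)\ne0$. This recovers the conditions of [A2].

For $\mathfrak{sl}_3$, put $\lambda_i=\langle\lambda,\check\alpha_i\rangle$ and suppose that $\lambda_1,\lambda_2\notin\mathbb Z$ and $\lambda_1+\lambda_2\in\mathbb Z$. Let
$$y_i=z^{\lambda_i}\exp\Big(\sum_{k>0}\langle\chi_{-k},\check\alpha_i\rangle z^k/k\Big).$$
The procedure of Lemma 2.5 shows that $W_\chi$ is irreducible if and only if $\operatorname{Res}_z\big(y_2\int y_1\,dz\big)\ne0$, where the integral is taken termwise. For $\lambda_1+\lambda_2=-3$ this reads
$$(\lambda_1+1)\langle\chi_{-1},\check\alpha_1\rangle\ne(\lambda_2+1)\langle\chi_{-1},\check\alpha_2\rangle.$$

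## 4 Poles of higher order and Levi subalgebras

Now let $\chi$ have leading term $\chi_pz^{-p-1}$ with $p\ge1$. Let $\mathfrak l$ be the proper Levi subalgebra with roots $\{\alpha\mid\langle\chi_p,\check\alpha\rangle=0\}$, and choose a parabolic subalgebra $\mathfrak p=\mathfrak l\oplus\mathfrak u$. In general no such $\mathfrak p$ contains $\mathfrak b$. We shall therefore change the Borel subalgebra, and the Fock module with it.

Put $\theta(\gamma)=0$ for $\gamma\in\Delta_+$ and $\theta(\gamma)=1$ for $\gamma\in\Delta_-\cup\{0\}$. Whenever all terms are defined,
$$\theta(\gamma_1+\dots+\gamma_k)\le\theta(\gamma_1)+\dots+\theta(\gamma_k).\tag{4.1}$$
Let $m_\alpha=(p+1)\theta(\alpha)$. For the nilradical $\mathfrak v$ of any parabolic subalgebra containing $\mathfrak h$, let $F_{\mathfrak v}$ be the irreducible Fock module over $M_{\mathfrak v}$ generated by a vector $v$ with
$$a_\alpha(z)v\in z^{-m_\alpha}F_{\mathfrak v}[[z]],\qquad a^*_\alpha(z)v\in z^{m_\alpha}F_{\mathfrak v}[[z]].\tag{4.2}$$
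If $\Delta(\mathfrak v)\subset\Delta_+$, then $F_{\mathfrak v}=M_{\mathfrak v}$.

These modules are compatible with Lemma 2.3. For a Borel subalgebra $\mathfrak h\oplus\mathfrak n'$ inside a parabolic subalgebra $\mathfrak m\oplus\mathfrak v$, we have
$$F_{\mathfrak n'}\cong F_{\mathfrak v}\otimes F_{\mathfrak n'\cap\mathfrak m}.\tag{4.3}$$
Indeed, by weight and energy, the isomorphism of that lemma sends $a^*_\alpha$ to a combination of monomials $a^*_{\beta_1}\cdots a^*_{\beta_k}$ with $\sum\beta_i=\alpha$. It sends $a_\alpha$ to a combination of monomials $a^*_{\beta_1}\cdots a^*_{\beta_k}a_\gamma$ with $\gamma=\alpha+\sum\beta_i$, whose factors commute. So $v\otimes v$ satisfies (4.2), by (4.1).

**Proposition 4.1.** *Let $\xi$ have leading term $\chi_pz^{-p-1}$, and define $W^{\mathfrak l}_\xi$ using $\mathfrak b\cap\mathfrak l$. Let $\widehat{\mathfrak g}$ act on $E=F_{\mathfrak u}\otimes W^{\mathfrak l}_\xi$ through $\Psi_{\mathfrak p}$. Then the submodules of $E$ are exactly the spaces $F_{\mathfrak u}\otimes Y$, where $Y$ is an $\widehat{\mathfrak l}$-submodule of $W^{\mathfrak l}_\xi$.*

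*Proof.* We recover the free fields from the currents by successive approximation. Regard $\chi_p$ as a character of $\mathfrak l$, and put $\bar J(z)=J(z)-\chi_p(J)z^{-p-1}$ for $J\in\mathfrak l$, acting on the second factor.

Fix $0<\eta<\epsilon$ with $\epsilon\operatorname{ht}\alpha<1$ for all roots $\alpha$, and put $r=p-\eta$. To a mode of weight $\gamma$ and index $n$ we assign the degree $-n-\epsilon\operatorname{ht}\gamma$, plus the following *excess*:
$$a_\alpha\colon\ r\theta(\alpha)+\eta,\qquad a^*_\alpha\colon\ -r\theta(\alpha)-\eta,\qquad\bar J\ (J\in\mathfrak l_\gamma)\colon\ r\theta(\gamma).$$
Grade $F_{\mathfrak u}$ by these degrees. Grade the Fock space $W^{\mathfrak l}_\xi$ by giving its own free fields excess zero. By (4.2) all creation operators have positive degree, so $E_{\le j}=0$ for $j<0$.

Each mode of assigned degree $D$ maps $E_{\le j}$ into $E_{\le j+D}$. This needs checking only for $\bar J$. For $\gamma\in\Delta_+$ the field $\bar J$ does not involve $\xi$. For other $\gamma$, a term containing $\xi_k$ has excess $k$, and the remaining terms have excess zero. The coefficient $\xi_p$ does not occur, since it vanishes on the coroots of $\mathfrak l$. So the excess is at most $p-1\le r$.

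Let $x\in\mathfrak g_\delta$. By (2.1), its field is a sum of terms consisting of $k$ factors $a^*$ (one possibly differentiated), times one of $a_\gamma$, $\bar J$, $1$ or $z^{-p-1}$. The last factor shifts the mode index and contributes excess $p$. By (4.1), the excesses of these four kinds of terms are at most
$$r\theta(\delta)+(1-k)\eta,\qquad r\theta(\delta)-k\eta,\qquad r\theta(\delta)-r-k\eta,\qquad r\theta(\delta)+(1-k)\eta,$$
respectively. The first bound is attained for $k=0$, and the last for $k=1$. Together with (2.2) this gives, for $\alpha\in\Delta(\mathfrak u)$ and a weight vector $J\in\mathfrak l$,
$$\begin{aligned}\Psi_{\mathfrak p}(e_\alpha)(n)&=a_\alpha(n)+T_1,\\ \Psi_{\mathfrak p}(e_{-\alpha})(n)&=C_\alpha\,a^*_\alpha(n-p)+T_2,\\ \Psi_{\mathfrak p}(J)(n)&=\bar J(n)+\delta_{n,p}\chi_p(J)+T_3.\end{aligned}\tag{4.4}$$
Here $C_\alpha$ is a nonzero multiple of $\langle\chi_p,\check\alpha\rangle$, so $C_\alpha\ne0$. The monomials in $T_1$ and $T_2$ have degree at least $\eta$ below that of the first term. The monomials in $T_3$ involve only $a$ and $a^*$, and have degree at most that of $\bar J(n)$. Only finitely many monomials act nontrivially on any given vector.

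Let $X\subset E$ be a $\widehat{\mathfrak g}$-submodule. For $s\ge0$, consider the following property of an operator $T$ of assigned degree $D$:
$$T(X\cap E_{\le j})\subset X+E_{\le j+D-s}\quad\text{for all }j.\tag{$P_s$}$$
It passes to products, and all modes of $a,a^*,\bar J$ satisfy $(P_0)$. Suppose that they all satisfy $(P_s)$. The first two lines of (4.4) give $(P_{s+\eta})$ for $a$ and $a^*$, and the third line then gives it for $\bar J$.

Letting $s\to\infty$, we see that $X$ is stable under all these modes. Since $F_{\mathfrak u}$ is an irreducible Fock module, $X=F_{\mathfrak u}\otimes Y$ for an $\widehat{\mathfrak l}$-submodule $Y$. The converse is clear. ∎

The change of Borel subalgebra rests on a rank one isomorphism.

**Lemma 4.2.** *Let $\mathfrak g=\mathfrak{sl}_2$, and let $\xi$ have a pole of order $p+1\geq2$. There is $\tilde\xi$, with $\tilde\xi_n=\xi_n$ for $n\ge1$, such that*
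$$F_{\mathfrak n}\otimes\mathbb C_\xi\cong F_{\mathfrak n_-}\otimes\mathbb C_{\tilde\xi}.$$

*Proof.* The two actions are
$$\begin{aligned}&e=a,&&h=-2{:}a^*a{:}+\xi,&&f=-{:}a^{*2}a{:}-2\partial a^*+\xi a^*,\\ &f=a,&&h=2{:}a^*a{:}+\tilde\xi,&&e=-{:}a^{*2}a{:}-2\partial a^*-\tilde\xi a^*.\end{aligned}$$
The central field $\sum\Omega(n)z^{-n-2}=\frac14{:}h^2{:}+\frac12({:}ef{:}+{:}fe{:})$ acts by the two sides of the Riccati equation
$$\tfrac14\xi^2-\tfrac12\partial\xi=\tfrac14\tilde\xi^2+\tfrac12\partial\tilde\xi.$$
Since $p\ge1$, this equation determines $\tilde\xi$ recursively from the leading term $\xi_pz^{-p-1}$. Both modules are irreducible by Proposition 4.1.

By (4.2), both vacuum vectors are killed by $e(n)$ for $n\ge0$, and by $f(n)$ and $h(n)$ for $n>p$. They are eigenvectors of $h(0),\dots,h(p)$, and for $n\geq1$ the eigenvalues of $h(n)$ are $\xi_n$ and $\tilde\xi_n$.

On any such vector with eigenvalues $\kappa_n$, the operator $\Omega(p+n)$, $0\le n<p$, acts by $\frac12\kappa_p\kappa_n$ plus a universal polynomial in $\kappa_{n+1},\dots,\kappa_p$. Hence the eigenvalues on the two vacuum vectors agree. Let $u$ be the sum of these vectors in the direct sum of the modules, and let $X$ be the submodule it generates. As $X$ maps onto both summands, it suffices to show that $X$ is irreducible.

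Set $\deg e(n)=-n$ and $\deg f(n)=\deg h(n)=p-n$. Let $X_k$ be the span of the monomials of degree at most $k$ applied to $u$. The PBW theorem gives $X_{-1}=0$. On $\operatorname{gr}X$ the symbols of the $h(n)$ are central, and $[e(i),f(j)]=h(i+j)$.

The symbol of $h(p)$ is $\xi_p$, and those of the other $h(n)$, $n\ge0$, vanish. For $n<0$ the operator $\Omega(p+n)$ is a scalar, so its part of degree $p-n$ gives
$$\sum_{i+j=p+n}h(i)h(j)\,u=0\quad\text{in }\operatorname{gr}X.$$
By descending induction on $n$, the symbols of the $h(n)$, $n<0$, vanish too. Thus $\operatorname{gr}X$ is the irreducible Fock module for the Heisenberg relations $[e(i),f(j)]=\xi_p\delta_{i+j,p}$. The filtration is bounded below, so $X$ is irreducible. ∎

**Theorem 4.3.** *There is $\xi$, with $\xi_n=\chi_n$ for $n\ge1$, such that*
$$W_\chi\cong F_{\mathfrak u}\otimes W^{\mathfrak l}_\xi\qquad\text{and}\qquad d(\chi)=d_{\mathfrak l}(\xi),$$
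*where $d_{\mathfrak l}$ is the invariant $d$ for $\mathfrak l$.*

*Proof.* Let $\mathfrak b'=(\mathfrak b\cap\mathfrak l)\oplus\mathfrak u$. Join $\mathfrak b$ to $\mathfrak b'$ by a shortest chain of adjacent Borel subalgebras $\mathfrak h\oplus\mathfrak n^k$. Each step replaces a root $\alpha\in\Delta_+\setminus\Delta(\mathfrak l)$ by $-\alpha$, so $\langle\chi_p,\check\alpha\rangle\ne0$.

Two consecutive terms lie in a minimal parabolic subalgebra $\mathfrak m\oplus\mathfrak v$ with $\Delta(\mathfrak m)=\{\pm\alpha\}$. Starting with $\xi^0=\chi$, Lemma 2.3, (4.3) and Lemma 4.2 give
$$F_{\mathfrak n^k}\otimes\mathbb C_{\xi^k}\cong F_{\mathfrak v}\otimes\big(F_{\mathfrak g_\alpha}\otimes\mathbb C_{\xi^k}\big)\cong F_{\mathfrak v}\otimes\big(F_{\mathfrak g_{-\alpha}}\otimes\mathbb C_{\xi^{k+1}}\big)\cong F_{\mathfrak n^{k+1}}\otimes\mathbb C_{\xi^{k+1}}.$$
Here $\xi^{k+1}=\xi^k$ on the center of $\mathfrak m$. Let $\xi$ be the last of these series. One more use of (4.3) proves the first assertion.

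Apply Theorem 2.4(i) to $\mathfrak b'$, which is conjugate to $\mathfrak b$. Isomorphic modules have the same central character, so $\nabla_\chi$ is gauge equivalent to $\nabla'=\partial_z+\check f'-\xi$, where $\check f'$ is defined by the simple roots of $\mathfrak b'$.

The operator $\operatorname{ad}\nabla'$ preserves the filtration
$$\check{\mathfrak u}_-((z))\subset\check{\mathfrak p}_-((z))\subset\check{\mathfrak g}((z)).$$
On the two outer subquotients it is bijective, because its leading term $-z^{-p-1}\operatorname{ad}\chi_p$ is invertible and $p\geq1$. On the middle one it is the adjoint Miura connection for $\mathfrak l$. Hence $d(\chi)=d_{\mathfrak l}(\xi)$. ∎

*Proof of Theorem 1.1.* We use induction on the semisimple rank, the case of rank zero being trivial. If $\chi$ has at most a simple pole, then (1) is Theorem 3.5, and (2) holds with $\xi=\chi$.

Otherwise, Theorem 4.3 and Proposition 4.1 replace $(\mathfrak g,\chi)$ by $(\mathfrak l,\xi)$. This preserves the lattice of submodules, the number $d-\ell$, and the coefficients with index $n\ge1$. The center of $\mathfrak l$ acts by scalars and contributes equally to $d$ and $\ell$. The induction hypothesis for $[\mathfrak l,\mathfrak l]$ now gives both assertions. The same induction, starting from Lemma 2.5, shows that $d(\chi)\ge\ell$. ∎
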